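\documentclass{amsart}
\usepackage{amssymb,esint}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\UW}{UW}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathsf{d}}
\numberwithin{equation}{section}

\title[Volume and Urysohn width]{Volume Bounds from Urysohn Width with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on a complete $n$-manifold with nonnegative Ricci curvature and Urysohn $k$-width at most one, $2\le k\le n-2$, balls of radius $R\ge1$ have volume at most $C(n)R^d$, where $d=\max\{k,\,n-1-\frac{2}{k-1}\}$. No noncollapsing is assumed. The case $k=n-2$ links Gromov's width and volume conjectures for positive scalar curvature, and there the bound is optimal in every dimension. We also construct a metric of positive Ricci curvature on $\R^3$ with linear volume growth and infinite $1$-width. This settles the last case of a question of X.~Zhu on the converse implication.
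\end{abstract}

\maketitle

\section{Introduction}

Urysohn width measures how far a metric space is from having a given dimension. The $k$-width $\UW_k(X)$ is the infimum of the numbers $W$ for which $X$ has a continuous map to a $k$-dimensional polyhedron with all fibers of diameter at most $W$. See \cite{Gro88} for an introduction.

For closed manifolds with nonnegative sectional curvature, Perelman \cite{Per95} proved that the volume is comparable to the product of the widths. In this paper we study what remains of the upper bound for the volume when only the Ricci curvature is nonnegative. Two conjectures of Gromov \cite{Gro86} make the case $k=n-2$ especially interesting. They assert that a complete manifold $M^n$ with scalar curvature at least $1$ satisfies
\begin{equation}\label{eq:G1}
\UW_{n-2}(M)\le C(n),
\end{equation}
and that, if also $\Ric\ge0$,
\begin{equation}\label{eq:G2}
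\vol B_R(x)\le C(n)R^{n-2}.
\end{equation}
We refer to \cite[\S1.1]{Zhu} for the recently announced proofs of both. Their relation is the subject of \cite[Question 1.3]{Zhu}, which was suggested by S.~Sun and G.~Wei.

\begin{quest}\label{q:zhu}
Let $M^n$ be complete with $\Ric\ge0$, and put $V_M(R)=\sup_x\vol B_R(x)$.
\begin{itemize}
\item[(a)] Does $\UW_k(M)<\infty$ imply $V_M(R)=O(R^k)$ as $R\to\infty$?
\item[(b)] Does $V_M(R)=O(R^k)$ imply $\UW_k(M)<\infty$?
\end{itemize}
\end{quest}

Zhu showed that (a) is true for $k=1$, for $k=n-1$ and for uniformly noncollapsed manifolds, and that it is false for $10\le k\le n-2$. In the range $2\le k\le n-2$ the general estimate available from \cite[Proposition 1.10]{Zhu} is $V_M(R)=O(R^{n-1})$. This leaves the problem of finding the volume bound which the width does impose. Put
\[
d(n,k)=\max\Big\{k,\ n-1-\frac{2}{k-1}\Big\},\qquad 2\le k\le n-2.
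\]
The maximum equals the second entry except for $(n,k)=(4,2)$.

\begin{thm}[\S\ref{sub:proof}]\label{thm:main}
Let $2\le k\le n-2$ and $d=d(n,k)$. If $M^n$ is complete with $\Ric\ge0$ and $\UW_k(M)\le W$, then for all $x\in M$ and $R\ge W>0$,
\[
\vol B_R(x)\le C(n)\,W^{n-d}R^{d}.
\]
\end{thm}

In particular $\vol M\le C(n)\UW_k(M)^{n-d}(\diam M)^d$ when $M$ is closed. In codimension two this solves the problem.

\begin{thm}[\S\ref{sub:sharp}]\label{thm:sharp}
For every $n\ge4$ and all large $R$ there is a complete $n$-manifold with $\Ric\ge0$ and $\UW_{n-2}\le1$ which contains a ball of radius $R$ and volume at least $c(n)R^{d(n,n-2)}$.
\end{thm}

Thus the optimal exponent is $2$ for $n=4$ and $n-1-\frac2{n-3}$ for $n\ge5$. It is not an integer once $n\ge6$. For $n\ge5$ the manifolds in Theorem \ref{thm:sharp} are the closed examples of \cite[Theorem 1.6(ii)]{Zhu}, which rest on the surgery of Sha--Yang \cite{SY}; see also \cite{And}. What is new is that they are extremal.

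\begin{cor}\label{cor:five}
Among complete $n$-manifolds with $\Ric\ge0$, $n\ge4$, a bound of the form \eqref{eq:G1} implies a bound of the form \eqref{eq:G2} if and only if $n\le5$.
\end{cor}

Since $d(n,k)=k$ for $n\le5$, Theorem \ref{thm:main} also answers Question \ref{q:zhu}(a) for $(n,k)=(4,2),(5,2),(5,3)$.

We turn to the converse. By \cite[Remark 1.11]{Zhu}, (b) is true for $k=n-1$, and an example of Sormani \cite{Sor} shows that it is false for $n\ge4$, $k\le n-2$. Only $(n,k)=(3,1)$ was left open.

\begin{thm}[\S\ref{sec:three}]\label{thm:three}
There is a complete metric on $\R^3$ with $\Ric>0$, $V_M(R)\le CR$ for all $R>0$, and $\UW_1=\infty$.
\end{thm}

\begin{rem}
We do not know whether $d(n,k)$ is optimal when $k<n-2$ and $n\ge6$. Also, the manifold in Theorem \ref{thm:sharp} depends on $R$, so optimality refers to estimates with a uniform constant, as in \eqref{eq:G1} and \eqref{eq:G2}. In Question \ref{q:zhu}(a) the constant may depend on $M$, and we do not decide that version for $n\ge6$.
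\end{rem}

We outline the proof of Theorem \ref{thm:main}. Inside any ball we find nested balls of radii $r_1\ge\dots\ge r_n$ such that the $j$-th one almost splits off $\R^j$, and such that the volume of the original ball is at most $Cr_1\cdots r_n$. This step is close in spirit to the rescaling theorem of Kapovitch--Wilking \cite{KW}. In the worst case the manifold looks like $\R^{n-1}$ times a circle of small length $b$. The splitting map to $\R^{n-1}$ is then a circle bundle away from the places where its Hessian concentrates. Such places must meet every $(k+1)$-dimensional cube of side larger than the width, since otherwise the cube would lift to $M$. This forces the mean square of the Hessian to be at least of order $b^{k-1}$, whereas it is at most $r_{n-1}^{-2}$. For $k=2$ we also have to treat collapse in codimension two, which we do with the gradient flows of the splitting map. These arguments occupy \S\ref{sec:geometry}. Two auxiliary lemmas are proved in the appendix.

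\section{Preliminaries: Widths and Limit Spaces}\label{sec:pre}

Until the end of \S\ref{sub:proof}, manifolds are complete, connected, $n$-dimensional and satisfy $\Ric\ge0$. Constants $C,c>0$ depend only on $n$ unless stated otherwise. We write $V(x,r)=\vol B_r(x)$, and $\omega_n$ is the volume of the Euclidean unit ball. We use freely the Bishop--Gromov inequality, the weak $(1,1)$ maximal inequality and the Poincar\'e inequality. We also need the segment inequality of \cite{ChCo96}: if $\gamma_{pq}$ denotes a minimal geodesic from $p$ to $q$, then for $f\ge0$
\begin{equation}\label{eq:segment}
\iint_{B_r(x)\times B_r(x)}\Big(\int_{\gamma_{pq}}f\Big)\,dp\,dq\le Cr\,V(x,r)\int_{B_{2r}(x)}f .
\end{equation}

Our lower bounds for widths come from the following form of the Lebesgue covering theorem; see \cite[Lemma 2.1]{Zhu}.

\begin{lem}\label{lem:cube}
If a continuous map from a $(k+1)$-dimensional cube to a metric space $X$ sends each pair of opposite faces to sets at distance at least $\ell$, then $\UW_k(X)\ge\ell$.
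\end{lem}

For $u=(u^1,\dots,u^m)$ let $G_u=(\langle\nabla u^a,\nabla u^b\rangle)_{a,b}$. Fix $\Lambda=\Lambda(n)\ge1$ such that, by the Cheng--Yau estimate, a harmonic function bounded by $3$ on a ball of radius $2$ has gradient at most $\Lambda$ on the concentric unit ball.

\begin{defn}
An \emph{$(m,\epsilon)$-chart} on $B=B_r(x)$ is a harmonic map $u:B\to\R^m$ with
\[
|\nabla u^a|\le\Lambda,\qquad \fint_B\big(|G_u-I|+r^2|\Hess u|^2\big)\le\epsilon .
\]
Every ball has a $(0,\epsilon)$-chart.
\end{defn}

If $|\nabla u^a|\le\Lambda$ on $B_1(x)$, the Poincar\'e inequality on dyadic balls gives, for $s\le1$,
\begin{equation}\label{eq:tele}
\fint_{B_s(x)}|G_u-I|\le C\fint_{B_1(x)}|G_u-I|+C\sum_{s\le2^{-j}\le1}2^{-j}\Big(\fint_{B_{2^{-j}}(x)}|\Hess u|^2\Big)^{1/2}.
\end{equation}

A sequence $(M_i,x_i)$, with the measures $\vol/V(x_i,1)$, subconverges in the pointed measured Gromov--Hausdorff sense to an $\RCD(0,n)$ space $X$. We pass to subsequences without comment. The following facts are known.

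\begin{thm}\label{thm:facts}
Let $(M_i,x_i)\to X$ be as above.
\begin{enumerate}
\item Let $u_i:B_{R_i}(x_i)\to\R^m$ be harmonic, with $R_i\to\infty$, $u_i(x_i)=0$, and $\fint_{B_R(x_i)}|\nabla u_i|^2$ bounded for each $R$. Then $u_i$ subconverges, locally uniformly and strongly in $H^{1,2}_{\rm loc}$, to a harmonic map $u$ on $X$. If $G_u=I$, then $X=\R^m\times Y$ and $u$ is the projection \cite{AH,ABS}.
\item If $X=\R^m\times Y$, the measure splits too, and $Y$ is a point or an $\RCD(0,n-m)$ space. In the second case, points with a tangent cone $\R^j$, $j\ge1$, are dense in $Y$, and $Y$ splits off $\R$ if it contains a line \cite{Gigli,MN}.
\item If $X=\R^m\times Y$, each coordinate of $\R^m$ is a uniform limit of harmonic functions on $B_2(x_i)$. Any such functions form $(m,\epsilon_i)$-charts on $B_1(x_i)$ for large $i$, with $\epsilon_i\to0$ \cite{ChCo96}.
\item If $X=\R^{n-1}\times Y$, then $Y$ is a point, a circle or a line. In the last two cases the volumes of balls converge to those of the flat manifold $X$ \cite{Col,ChCo97}.
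\item If $V(x_i,R)\to\omega_nR^n$ for every $R$, then $X=\R^n$ \cite{Col}.
\end{enumerate}
\end{thm}

Let $\mathcal F$ be the family of the spaces $\R^{n-1}\times Y$ listed in (4). We fix a metric inducing pointed Gromov--Hausdorff convergence, and measure closeness of pointed spaces with it.

By \cite{Per94} and \cite[Appendix 1]{ChCo97}, if $V(p,\rho)/\omega_n\rho^n$ is close enough to $1$ and $s/\rho$ is small enough, then $B_s(p)$ is contractible in $B_{2s}(p)$. Induction over skeleta gives the next lemma.

\begin{lem}\label{lem:extend}
There is $\eta_0=\eta_0(n)>0$ with the following property. Suppose that the vertices of a finite simplicial complex of dimension at most $n$ are mapped to points $p\in M$ with $V(p,\rho)\ge(1-\eta_0)\omega_n\rho^n$, and that adjacent vertices go to points at distance at most $s\le\eta_0\rho$. Then the map has a continuous extension under which each simplex has image of diameter at most $Cs$.
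\end{lem}

\begin{cor}\label{cor:flat}
If $(M_i,x_i)\to\R^{n-1}\times Y$ and $Y$ is not a point, then $\UW_{n-2}(M_i)\ge1$ for large $i$.
\end{cor}

\begin{proof}
Triangulate $[0,2]^{n-1}\times\{y\}$ finely and lift its vertices to $M_i$. By Theorem \ref{thm:facts}(4) we can apply Lemma \ref{lem:extend}, and then Lemma \ref{lem:cube}.
\end{proof}

\begin{lem}\label{lem:top}
For every $\eta>0$ there is $\epsilon=\epsilon(n,\eta)>0$ with the following property. If $u$ is an $(n,\epsilon)$-chart on $B_r(x)$, then at least half of the points $y\in B_{r/2}(x)$, by volume, satisfy
\[
V(y,s)\ge(1-\eta)\omega_ns^n,\qquad\fint_{B_s(y)}|G_u-I|\le\eta\qquad\text{for all }s\le\epsilon r.
\]
If moreover $\UW_{n-2}(M)<1$, then $r\le1/\epsilon$.
\end{lem}

\begin{proof}
By the maximal inequality, half of the points satisfy $\fint_{B_s(y)}|G_u-I|\le C\epsilon$ for all $s\le r/2$. Let $\epsilon\to0$ and take such base points. By Theorem \ref{thm:facts}(1), the manifolds rescaled by $(\epsilon r)^{-1}$ converge to $\R^n$. Volume convergence and Bishop--Gromov give the first assertion. If $r>1/\epsilon$ along a sequence, the unscaled manifolds converge to $\R^n$ as well, contrary to Corollary \ref{cor:flat}.
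\end{proof}

The last two lemmas of this section are proved in Appendix \ref{app}. The first is a special case of the transformation theorems which began with \cite{ChNa}; see \cite{CJN,HH}.

\begin{lem}\label{lem:rank}
For all small $\delta=\delta(n)>0$ the following holds. Let $w:B_1(x)\to\R^{n-1}$ be harmonic with $\fint_{B_s(x)}|G_w-I|\le\delta$ for $\delta\le s\le1$. If $(M,\dist/s,x)$ is $\delta$-close to a member of $\mathcal F$ for every $s\in(0,1]$, then $dw(x)$ has rank $n-1$.
\end{lem}

\begin{lem}\label{lem:ends}
For all small $\delta=\delta(n)>0$ the following holds. If $X=\R^{n-2}\times Y$ is a limit space as above and $(X,\dist/s,x)$ is $\delta$-close to $\R^{n-1}$ for every $s\ge1$, then $X\in\mathcal F$.
\end{lem}

\section{Geometry of Collapsed Balls}\label{sec:geometry}

\subsection{Adding a coordinate}

We first show that a chart can be extended by one function on a smaller ball, with only a bounded loss of volume density.

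\begin{lem}\label{lem:add}
Let $0\le m<n$ and $\epsilon>0$. There are $\delta,C>0$, depending on $n$ and $\epsilon$, with the following property. Let $u$ be an $(m,\delta)$-chart on $B=B_r(x)$ and let $F\ge0$ be integrable on $B$. Then some ball $B_{r'}(x')\subset B_{r/4}(x)$, $r'\le r/4$, has an $(m+1,\epsilon)$-chart whose first $m$ components are $u$, and for all $s\in[r',r/4]$
\begin{equation}\label{eq:add}
\frac{V(x,r)}{r^m}\le C\,\frac{V(x',s)}{s^m},\qquad\fint_{B_s(x')}F\le C\fint_BF .
\end{equation}
\end{lem}

Applying the lemma to a sum of functions, each divided by its mean, we may impose the second inequality for any bounded number of functions at once.

\begin{proof}
We claim that some $\tau=\tau(n,\epsilon)\in(0,\frac1{10})$ has the following property. Suppose $u:B_{1/\tau}(y)\to\R^m$ is harmonic, $|\nabla u^a|\le\Lambda$, and $\fint_{B_s(y)}|G_u-I|\le\tau$ for $1\le s\le1/\tau$. Suppose also that $|u(y')-u(y)|\le\frac12$ for some $y'$ with $\dist(y,y')=1$. Then $u$ extends to an $(m+1,\epsilon)$-chart on a ball in $B_1(y)$ with radius in $[\tau,1]$.

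Otherwise take counterexamples with $\tau_i\to0$. They converge to $\R^m\times Y$, and $Y$ is not a point because of the points $y_i'$. By Theorem \ref{thm:facts}(2) and a diagonal argument there are $z_i\in B_{1/2}(y_i)$ and $t_i\to0$, $t_i\ge\tau_i$, such that $(M_i,\dist/t_i,z_i)\to\R^{m+j}$ with $j\ge1$, and such that $(u_i-u_i(z_i))/t_i$ converges to the first $m$ coordinates. Theorem \ref{thm:facts}(3) gives a contradiction, which proves the claim.

Now let $r=1$, $E=\overline B_{\tau^2}(x)$ and $\nu=u_*(\vol|_E)$. For $C=C(n,\tau)$ large there is $y\in B_{\tau^2}(x)$ such that, for all $s\le\frac12$,
\begin{equation}\label{eq:three}
\fint_{B_s(y)}|G_u-I|\le C\delta,\qquad\fint_{B_s(y)}F\le C\fint_BF,\qquad\nu(B_s(u(y)))\ge C^{-1}s^m\vol E .
\end{equation}
Indeed, each condition fails on at most a quarter of $E$. For the first two this is the maximal inequality. For the third, Besicovitch's theorem covers the bad values $u(y)$ by balls $B_{s_j}$ of bounded overlap with $\nu(B_{s_j})<C^{-1}s_j^m\vol E$. These balls lie in a bounded subset of $\R^m$, so $\sum s_j^m\le C(n)$.

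Let
\[
\lambda=\max\big\{\dist(y,y'):\ y'\in E,\ |u(y')-u(y)|\le\tfrac12\dist(y,y')\big\}.
\]
Then $\lambda\le2\tau^2$, and $\lambda>0$ because $du(y)$ has a kernel. For $s\ge\lambda$ we have $E\cap u^{-1}(B_{s/2}(u(y)))\subset\overline B_s(y)$. Hence
\[
V(y,s)\ge C^{-1}s^mV(x,1),\qquad\lambda\le s\le1 .
\]
Choose $\delta$ with $C\delta\le\tau$ and apply the claim at scale $\lambda$. We get an $(m+1,\epsilon)$-chart on $B_{r'}(x')\subset B_\lambda(y)$ with $\tau\lambda\le r'\le\lambda$. By volume doubling, the estimates at $y$ imply \eqref{eq:add}.
\end{proof}

\subsection{Collapse in codimension one}

The next proposition is the main estimate. We keep separate track of the Hessian of the first $n-2$ components, since this is needed for $k=2$.

\begin{prop}\label{prop:circle}
There is $\epsilon=\epsilon(n)>0$ with the following property. Let $2\le k\le n-2$, $\UW_k(M)<1$ and $L\ge l\ge1/\epsilon$. Let $w=(u,v):B_{1/\epsilon}(y)\to\R^{n-2}\times\R$ be harmonic, with $|\nabla w^a|\le\Lambda$ and $\fint_{B_s(y)}|G_w-I|\le\epsilon$ for $1\le s\le1/\epsilon$. If
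\[
\fint_{B_{5n}(y)}|\Hess w|^2\le l^{-2},\qquad\fint_{B_{5n}(y)}|\Hess u|^2\le L^{-2},
\]
then $V(y,1)\le\epsilon^{-1}(Ll)^{-1/(k-1)}$.
\end{prop}

\begin{proof}
Take a sequence of counterexamples with $\epsilon\to0$ and $k$ fixed. We omit the index, write $o(1)$ for quantities tending to zero along the sequence, and work far out in the sequence. Put
\[
m=n-1,\qquad b=V(y,1),\qquad s_0=L^{-2/(k-1)},\qquad s_1=l^{-2/(k-1)} .
\]
Then
\begin{equation}\label{eq:contra}
s_0\le s_1=o(1),\qquad s_0s_1=o(b^2).
\end{equation}
Normalize $w(y)=0$. By Theorem \ref{thm:facts}(1) and Corollary \ref{cor:flat}, $(M,y)$ converges to $\R^m$ and $w$ converges to the identity. Let $\Omega=B_{4n}(y)$, and take preimages under $w$ in $\Omega$. The map $w|_\Omega$ is proper over $B_{3n}(0)$. We shall find a $(k+1)$-cube over which it is a fiber bundle.

\smallskip
\emph{Step 1. Choice of the cube.} Let $J=\det G_w$ and $\sigma=w_*(J^4\vol|_\Omega)$. The vector fields
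\[
X_a=J^3\sum_j\operatorname{cof}(G_w)_{aj}\nabla w^j
\]
satisfy $dw(X_a)=J^4e_a$. Since $w$ is harmonic, $|\operatorname{div}X_a|\le CJ^2|\Hess w|$. For $\phi\in C_c^\infty(B_{3n}(0))$ we have
\[
\int\partial_a\phi\,d\sigma=-\int_\Omega(\phi\circ w)\operatorname{div}X_a .
\]
So $\sigma$ has a density of bounded variation on $B_{3n}(0)$, and for Borel sets $E$ in this ball the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:bv}
|D\sigma|(E)\le C\sigma(E)^{1/2}\Big(\int_{w^{-1}(E)}|\Hess w|^2\Big)^{1/2}.
\end{equation}
The density of $\sigma/b$ converges weakly to $1/\omega_m$, and its total variation is at most $C/l$. It therefore converges in $L^1$. In particular $w(\Omega)$ covers $B_{3n}(0)$ up to a set of measure $o(1)$.

Let $q=m-k-1\ge0$ and let $w''$ consist of the last $q$ components of $w$. The measure
\[
\mu=w''_*\big((l^2|\Hess w|^2+L^2|\Hess u|^2)\vol|_{B_{5n}(y)}\big)
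\]
on $\R^q$ has mass at most $Cb$. By the Euclidean maximal inequality, half of the points $z''\in[0,1]^q$ satisfy $\mu(B_s(z''))\le Cbs^q$ for all $s>0$. Choose one for which the cube $Q=[0,2]^{k+1}\times\{z''\}$ meets $w(\Omega)$. Then $P=w^{-1}(Q)$ is compact and nonempty. For $x\in P$, $z=w(x)$ and $s\le1$, both sets $S=B_s(x)$ and $S=w^{-1}(B_s(z))$ satisfy
\begin{equation}\label{eq:hess}
s^2\int_S|\Hess w|^2\le Cbs^m\Big(\frac{s_1}s\Big)^{k-1},\qquad
s^2\int_S|\Hess u|^2\le Cbs^m\Big(\frac{s_0}s\Big)^{k-1}.
\end{equation}

Put $a(s)=\sigma(B_s(z))/s^m$. For $s/2\le s'\le s\le1$, the Euclidean Poincar\'e inequality, \eqref{eq:bv} and \eqref{eq:hess} give
\[
|a(s')-a(s)|\le Cs^{1-m}|D\sigma|(B_s(z))\le C\sqrt{a(s)\,b}\,(s_1/s)^{(k-1)/2}.
\]
Thus $|\sqrt{a(s')}-\sqrt{a(s)}|\le C\sqrt b\,(s_1/s)^{(k-1)/2}$. We have $a(1)\ge cb$, and these errors form a geometric series because $k\ge2$. Since $J\le C$, there are dimensional constants $c_0,A_0$ with
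\begin{equation}\label{eq:pre}
\vol w^{-1}(B_{s/2}(z))\ge c_0bs^m,\qquad A_0s_1\le s\le1 .
\end{equation}

\smallskip
\emph{Step 2. Volumes of balls centered on $P$.} Let $\mathcal D(x,s)$ be the distance from $(M,\dist/s,x)$ to $(\R^m,0)$. Fix $\delta=\delta(n)>0$ smaller than the distance from $\R^n$ to $\R^m$, and small enough for Lemmas \ref{lem:rank} and \ref{lem:ends}. By compactness and Theorem \ref{thm:facts}(1), (2), we may also require the following.
\begin{itemize}
\item[(i)] If $\mathcal D(x,t)\le\delta$, then $V(x,t/2)\ge2^{-m-1/3}V(x,t)$.
\item[(ii)] If in addition $\fint_{B_s(x)}|G_w-I|\le\delta$ for $t\le s\le t/\delta$, then $|w(x')-w(x)|\ge t/2$ whenever $\dist(x,x')=t$.
\end{itemize}
For $x\in P$ let $s_*=s_*(x)$ be the largest $s\le1$ with $\mathcal D(x,s)=\delta$. It exists because $M$ is a smooth $n$-manifold. On each compact range of scales $s>0$, both $\mathcal D(x,s)$ and $\fint_{B_s(x)}|G_w-I|$ are $o(1)$, uniformly in $x\in P$. In particular $s_*=o(1)$.

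We claim that, for a large dimensional constant $A\ge A_0$,
\begin{equation}\label{eq:boot}
V(x,t)\ge c_0bt^m,\qquad\max\{s_*,As_1\}\le t\le1 .
\end{equation}
We descend through dyadic ranges of $t$. Suppose \eqref{eq:boot} is known on $[2t,1]$, an empty hypothesis if $t>\frac12$. By doubling, $V(x,s)\ge cbs^m$ on $[t,1]$. Then \eqref{eq:tele} and \eqref{eq:hess} give
\[
\fint_{B_s(x)}|G_w-I|\le o(1)+CA^{-1/2}\le\delta,\qquad t\le s\le1 .
\]
By (ii), each $x'\in\Omega$ with $\dist(x,x')\ge t$ satisfies $|w(x')-z|\ge t/2$. So $w^{-1}(B_{t/2}(z))\subset B_t(x)$, and \eqref{eq:pre} proves \eqref{eq:boot} at $t$.

Between $s_*$ and $As_1$ we use (i). Altogether
\begin{equation}\label{eq:lower}
V(x,s)\ge cbs^m\min\{1,s/s_1\}^{1/3},\qquad s_*\le s\le1 .
\end{equation}

\smallskip
\emph{Step 3. The map $u$ splits down to the scale $s_*$.} Let $\kappa=\min\{1,s_*/s_1\}$. Comparing \eqref{eq:lower} with $V(x,s_*)\le\omega_ns_*^n$ gives $b\kappa^{1/3}\le Cs_*$. By \eqref{eq:contra}, $s_0s_1=o(s_*^2\kappa^{-2/3})$. If $s_*\le s_1$, divide by $s_1s_*$. If $s_*>s_1$, use $s_0^2\le s_0s_1$. In both cases
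\[
s_0/s_*=o(\kappa^{1/3}).
\]
Hence \eqref{eq:hess} and \eqref{eq:lower} give, for $s_*\le s\le1$,
\[
s^2\fint_{B_s(x)}|\Hess u|^2\le C\kappa^{-1/3}\Big(\frac{s_0}s\Big)^{k-1}\le o(1)\,\frac{s_*}s .
\]
By \eqref{eq:tele},
\begin{equation}\label{eq:usplit}
\sup_{x\in P}\ \sup_{s_*(x)\le s\le1}\ \fint_{B_s(x)}|G_u-I|=o(1).
\end{equation}

\smallskip
\emph{Step 4. Lifting the cube.} Take any sequence of points $x\in P$ and any limit $X$ of $(M,\dist/s_*,x)$. By \eqref{eq:usplit}, $X=\R^{n-2}\times Y$. By the definition of $s_*$ and Lemma \ref{lem:ends}, $X\in\mathcal F$. Since $X$ has distance $\delta$ from $\R^m$, it is a flat $n$-manifold. Volume convergence and Bishop--Gromov now show that $V(x,s)/\omega_ns^n\to1$ whenever $s=o(s_*)$. By Theorem \ref{thm:facts}(5), all limits at such scales are $\R^n$.

Thus every limit at scales $s\le s_*$ lies in $\mathcal F$. It follows that $(M,\dist/s,x)$ is $\delta$-close to $\mathcal F$ for all $x\in P$ and all $s\le1$. By Lemma \ref{lem:rank}, $dw$ is onto at every point of $P$. So $w|_\Omega$ is a proper submersion over a convex open neighborhood of $Q$, with nonempty preimage. By Ehresmann's theorem it is a trivial bundle there, and it has a continuous section over $Q$. As $w$ converges to the identity, this section sends opposite faces of $Q$ to sets at distance at least $2-o(1)$. This contradicts Lemma \ref{lem:cube}.
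\end{proof}

\subsection{Gradient flows}

When $k=2$ we need one more estimate, which makes no assumption on the dimension of the fibers. The use of the segment inequality to control gradient flows comes from \cite{CoNa12,KW}.

\begin{prop}\label{prop:flow}
There are $\eta,L_0>0$, depending only on $n$, with the following property. Let $\UW_2(M)<1$, $L\ge L_0$ and $0<\rho\le1$. Let $u:B_L(x)\to\R^3$ be harmonic, with $|\nabla u^a|\le\Lambda$ and $\fint_{B_L(x)}|\Hess u|^2\le L^{-2}$. Then the set
\[
Z=\Big\{y\in B_{L/2}(x):\ V(y,\rho)\ge(1-\eta)\omega_n\rho^n,\ \fint_{B_\rho(y)}|G_u-I|\le\eta\Big\}
\]
satisfies $\vol Z\le C(\rho L)^{-2}V(x,L)$.
\end{prop}

\begin{proof}
Let $\theta>0$ be a small dimensional constant to be fixed. In this proof $C$ does not depend on $\theta$, while $C_\theta,c_\theta$ may. Let $Q=[-\Lambda,\Lambda]^3$. Triangulate $\partial Q$ with edges of length at most $\theta\rho$, using at most $C_\theta\rho^{-2}$ vertices and edges. For a vertex $\xi$ let $\Phi^\xi_t$ be the flow of $\nabla(\xi\cdot u)$. It preserves volume and has speed at most $C$. For $L_0$ large it keeps $B_{L/2+1}(x)$ inside $B'=B_{3L/4}(x)$ for $0\le t\le1$.

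Put $h(p,q)=\int_{\gamma_{pq}}|\Hess u|$ if $\dist(p,q)<\rho$, and $h(p,q)=0$ otherwise. We have $h^2\le\rho\int_{\gamma_{pq}}|\Hess u|^2$. Applying \eqref{eq:segment} on a cover by balls of radius $2\rho$ with bounded overlap gives
\begin{equation}\label{eq:h}
\iint_{B'\times M}h^2\le C\rho^{n+2}L^{-2}V(x,L).
\end{equation}
Consider the Lipschitz function
\[
\psi(p)=\rho^{-n}\int_M\Big(1-\frac{\dist(p,q)}\rho\Big)_+dq=\rho^{-n-1}\int_0^\rho V(p,s)\,ds ,
\]
and let $\psi_0$ be its value on $\R^n$. Move $p$ and $q$ together by the volume preserving flow of $\nabla u^a$. The first variation formula gives
\[
|\langle\nabla\psi,\nabla u^a\rangle|(p)\le\rho^{-n-1}\int_Mh(p,q)\,dq
\]
almost everywhere. By Cauchy--Schwarz and \eqref{eq:h}, the function $e=|\Hess u|^2+\sum_a\langle\nabla\psi,\nabla u^a\rangle^2$ satisfies $\int_{B'}e\le CL^{-2}V(x,L)$.

For $y\in B_{L/2}(x)$ define
\begin{align*}
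H(y)={}&\rho^{-n}\sum_\xi\int_{B_\rho(y)}\int_0^1e(\Phi^\xi_tp)\,dt\,dp\\
&+\rho^{-2n-2}\sum_{\xi\sim\xi'}\iint_{B_\rho(y)^2}\int_0^1h(\Phi^\xi_tp,\Phi^{\xi'}_tq)^2\,dt\,dp\,dq ,
\end{align*}
where the sums run over vertices and edges. Fubini's theorem and the invariance of volume give
\[
\int_{B_{L/2}(x)}H\le C_\theta(\rho L)^{-2}V(x,L).
\]
So it suffices to show that $H\ge c_\theta$ on $Z$.

Suppose $y\in Z$ and $H(y)$ is small in terms of $\theta$. If $\eta$ is small in terms of $\theta$, the set $E$ of points $p\in B_{\theta\rho}(y)$ with $|G_u(p)-I|\le\theta$ has volume at least $c_\theta\rho^n$, and $\psi\ge(1-C\theta)\psi_0$ on $E$. Choose points $p_\xi\in E$ independently and uniformly at random, and put $\alpha_\xi(t)=\Phi^\xi_tp_\xi$. The expectation of
\[
\sum_\xi\int_0^1e(\alpha_\xi)\,dt+\rho^{-2}\sum_{\xi\sim\xi'}\int_0^1h(\alpha_\xi,\alpha_{\xi'})^2\,dt
\]
is at most $C_\theta H(y)$. So we can choose the points so that this sum is at most $\theta^2$. We may also assume that, for almost every $t$, the function $\psi$ is differentiable at each $\alpha_\xi(t)$ and no pair $(\alpha_\xi(t),\alpha_{\xi'}(t))$ lies in the cut locus. Integration along $\alpha_\xi$ gives
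\[
\psi(\alpha_\xi(t))\ge(1-C\theta)\psi_0,\qquad|G_u(\alpha_\xi(t))-I|\le C\theta,\qquad0\le t\le1 .
\]
By Bishop--Gromov and the equation $(u\circ\alpha_\xi)'=G_u\xi$, these imply
\begin{equation}\label{eq:along}
V(\alpha_\xi(t),\rho/2)\ge(1-C\theta)\omega_n(\rho/2)^n,\qquad|u(\alpha_\xi(1))-u(y)-\xi|\le C\theta .
\end{equation}
For $\xi\sim\xi'$, the distance $\dist(\alpha_\xi,\alpha_{\xi'})$ starts below $2\theta\rho$. While it is less than $\rho$, its derivative is at most $C\theta\rho+Ch(\alpha_\xi,\alpha_{\xi'})$. Hence it stays below $C\theta\rho$ on $[0,1]$.

Regard $Q$ as $\partial Q\times[0,1]$ with a cone attached along $\partial Q\times\{0\}$, and triangulate it with time steps at most $\theta\rho$. Send the vertex $(\xi,t)$ to $\alpha_\xi(t)$ and the apex to $y$. For $\theta$ small, Lemma \ref{lem:extend} and \eqref{eq:along} give a continuous map $f:Q\to M$ with $|u(f(\xi))-u(y)-\xi|\le\Lambda/2$ for all $\xi\in\partial Q$. On the images of two opposite faces the corresponding $u^a$ differs by at least $\Lambda$, so these images are at distance at least $1$. This contradicts Lemma \ref{lem:cube}.
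\end{proof}

\section{The Volume Bound and Its Sharpness}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}

By scaling and doubling it suffices to prove $V(x,R)\le CR^d$ when $\UW_k(M)<1$ and $R\ge1$.

Let $\eta$ be the constant of Proposition \ref{prop:flow}, and let $\epsilon_n$ be given by Lemma \ref{lem:top}. Choose $\epsilon_{n-1},\dots,\epsilon_0\in(0,1)$ in this order, each small in terms of the previous one. Lemma \ref{lem:add} then produces nested balls
\[
B_R(x)=B^0\supset B^1\supset\dots\supset B^n,\qquad B^j=B_{r_j}(x_j),
\]
with $(j,\epsilon_j)$-charts, each extending the previous one. Put $\vartheta_j=V(x_j,r_j)/r_j^j$. By \eqref{eq:add}, $\vartheta_j\le Cr_{j+1}\vartheta_{j+1}$. Using $\vartheta_n\le\omega_n$ and Lemma \ref{lem:top}, we get
\begin{equation}\label{eq:chain}
V(x,R)\le Cr_1\cdots r_{n-1}\vartheta_{n-1},\qquad\vartheta_{n-1}\le Cr_n\le C .
\end{equation}

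Write $L=r_{n-2}$ and $l=r_{n-1}$, and let $u$ and $w=(u,v)$ be the charts on $B^{n-2}$ and $B^{n-1}$. In the last two applications of Lemma \ref{lem:add} we include $|\Hess u|^2$ among the functions $F$. In the last one we also include $|G_w-I|$ and $|\Hess w|^2$.

Suppose $l\ge C_1$, with $C_1=C_1(n)$ large. Since $r_n\le1/\epsilon_n$, \eqref{eq:add} and doubling give $\vartheta_{n-1}\le CV(x_n,1)$ and, for $1\le s\le l/4$,
\[
\fint_{B_s(x_n)}|G_w-I|\le C'\epsilon_{n-1},\qquad
\fint_{B_s(x_n)}\big(l^2|\Hess w|^2+L^2|\Hess u|^2\big)\le C .
\]
Here $C'$ depends only on $n$ and $\epsilon_n$. So for $\epsilon_{n-1}$ small, Proposition \ref{prop:circle} applies at $x_n$, with $l/C$ and $L/C$ in place of $l$ and $L$. Thus
\begin{equation}\label{eq:key}
\vartheta_{n-1}\le C(Ll)^{-1/(k-1)}\qquad\text{if }l\ge C_1 .
\end{equation}

\smallskip
\emph{Case 1: $k\ge3$ or $n=4$.} Here $d=n-2+\max\{0,1-\frac2{k-1}\}$. By \eqref{eq:chain}, $V(x,R)\le CR^{n-2}\,l\vartheta_{n-1}$. If $l<C_1$, then $l\vartheta_{n-1}\le C$. Otherwise \eqref{eq:key} and $l\le L\le R$ give
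\[
l\vartheta_{n-1}\le Cl^{1-2/(k-1)}\le CR^{d-(n-2)} .
\]

\emph{Case 2: $k=2$ and $n\ge5$.} Here $d=n-3$, so by \eqref{eq:chain} it is enough to show
\begin{equation}\label{eq:ktwo}
Ll\,\vartheta_{n-1}\le C .
\end{equation}
Let $A\ge L_0$ be a large dimensional constant. If $L\le A$, then \eqref{eq:ktwo} follows from \eqref{eq:chain}. Assume $L>A$ and put $\rho=A/L$. Let $Z\subset B^{n-2}$ be the set of Proposition \ref{prop:flow} for the first three components of $u$. It is determined before $B^{n-1}$ and $B^n$ are chosen, so we may add $1_Z$ to the functions $F$ in the last two steps. Then
\[
\fint_{B^n}1_Z\le CA^{-2},
\]
with $C$ independent of $A$. If $\rho\le\epsilon_nr_n$, Lemma \ref{lem:top} shows that $Z$ fills half of $B_{r_n/2}(x_n)$. This is impossible for $A$ large. Hence $r_n\le A/(\epsilon_nL)$, and $\vartheta_{n-1}\le C/L$. This proves \eqref{eq:ktwo} when $l<C_1$. When $l\ge C_1$, \eqref{eq:ktwo} is \eqref{eq:key}. \qed

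\subsection{Proof of Theorem \ref{thm:sharp}}\label{sub:sharp}

For $n=4$ take the product of $\R^2$ with a small round $\mathbb S^2$. For $n\ge5$ we give a short version of the construction in \cite[\S1.5.2]{Zhu}, and record its volume.

Let $m=n-1$ and let $a>0$ be small. For $\lambda>0$ small in terms of $a$, consider the Riemannian Schwarzschild--de Sitter metric
\[
\frac{dr^2}{U(r)}+U(r)\,dt^2+r^2g_{\mathbb S^{m-1}},\qquad U(r)=1-\tfrac12a^mr^{2-m}-\lambda r^2 ,
\]
for $r_0\le r\le a$. Here $r_0$ is the smallest positive zero of $U$, and $t$ has period $4\pi/U'(r_0)$. This is a smooth metric on $D^2\times\mathbb S^{m-1}$ with $\Ric=m\lambda$ and diameter at most $Ca$. Its boundary is the product of a round sphere of radius $a$ and a circle of length $b$, where
\[
c\,a^{m/(m-2)}\le b\le C\,a^{m/(m-2)} .
\]
As $\lambda\to0$, the outward principal curvatures of the boundary tend to $a^{-1}\sqrt{1-a^2/2}$ along the sphere and to a positive number along the circle.

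Choose a maximal $10a$-separated set $\{p_j\}$ in the unit sphere $\mathbb S^m$. Let $\Omega$ be the complement of the open balls $B_{\arcsin a}(p_j)$; then $\vol\Omega\ge c$. Solve $\Delta\phi=-1$ in $\Omega$ with $\phi=0$ on $\partial\Omega$. Give $\Omega\times(\R/b\mathbb Z)$ the metric $g_\Omega+(1+\lambda\phi)^2dt^2$. Its Ricci tensor has the two blocks
\[
(m-1)g_\Omega-\frac{\lambda\Hess\phi}{1+\lambda\phi},\qquad\frac\lambda{1+\lambda\phi},
\]
which are positive for small $\lambda$. The outward principal curvatures are $-a^{-1}\sqrt{1-a^2}$ and $O(\lambda)$.

Glue a copy of $D^2\times\mathbb S^{m-1}$ to each boundary component. The sum of the two second fundamental forms is positive definite. By Perelman's gluing lemma \cite[\S4]{Per97}, the glued metric is therefore a $C^0$ limit of smooth metrics with $\Ric>0$. Let $N$ be the closed manifold with such a metric. Then $\diam N\le C$ and $\vol N\ge cb$.

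Let $K\subset\mathbb S^m$ be the union of the boundaries of the Voronoi cells of $\{p_j\}$. It is a polyhedron of dimension $n-2$. Map $\Omega\times(\R/b\mathbb Z)$ to $K$ by forgetting the circle and projecting radially from $p_j$ in each cell. On each boundary component this map depends only on the factor $\mathbb S^{m-1}$, so it extends over $D^2\times\mathbb S^{m-1}$. Its fibers have diameter at most $Ca$. Hence $\UW_{n-2}(N)\le Ca$.

Rescale distances by $1/(Ca)$. The width is now at most $1$, the diameter is at most $R=C/a$, and the volume is at least
\[
c\,a^{-n+m/(m-2)}\ge cR^{\,n-1-2/(n-3)} . \qed
\]

Corollary \ref{cor:five} follows, because $d(n,n-2)=n-2$ exactly for $n=4,5$, and radii below the width bound are covered by Bishop's inequality.

\section{Linear Volume Growth in Dimension Three}\label{sec:three}

We prove Theorem \ref{thm:three}. The cross-sections of the end will be longer and longer convex surfaces of bounded area. They vary very slowly, as in the construction of Colding--Naber \cite[Lemma 2.1]{CoNa13} for cones.

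\subsection{The metric}

Rescale the ellipsoid with semi-axes $(1,1,1+s)$ to have area $4\pi$. By Moser's theorem we obtain a smooth family $g_s$, $s\ge0$, of metrics on $\mathbb S^2$ with the same area form. The metric $g_0$ is round, the Gauss curvatures $K_s$ are positive, and $\diam g_s\to\infty$. Let $\Theta(s)\ge1$ be a continuous increasing upper bound for $1/K_s$ and for the $g_s$-norms of $\partial_sg_s$, $\partial_s^2g_s$ and $\nabla\partial_sg_s$.

Choose a smooth odd function $f$ with $f'(0)=1$, $f'''(0)<0$, $f'>0>f''$ on $(0,\infty)$, and
\[
f'(r)=\frac1{r\log^2r}\quad\text{for large }r .
\]
Then $f$ is bounded, and $-f''\ge(r\log r)^{-2}$ for large $r$. Given $\epsilon>0$ and $t_0$ large, choose a smooth nondecreasing function $\varphi$ which vanishes on $(-\infty,t_0]$, tends to infinity, and satisfies
\begin{equation}\label{eq:slow}
\Theta(\varphi(t))^4\big(|\varphi'(t)|+|\varphi''(t)|+t^{-1}\big)\le\epsilon,\qquad t\ge t_0 .
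\end{equation}
To obtain it, pass from $j$ to $j+1$ over a sufficiently late and long interval, for $j=0,1,\dots$ in turn. Put $s(r)=\varphi(\log\log r)$, extended by zero for $r\le1$, and
\[
g=dr^2+\gamma_r,\qquad\gamma_r=f(r)^2g_{s(r)} .
\]
This is a complete smooth metric on $\R^3$.

For $r\le\exp(\exp t_0)$ the metric is rotationally symmetric and has positive curvature. In general the level sets of $r$ have shape operator $S=(f'/f)I+T$, where $T=\frac12g_{s(r)}^{-1}\partial_rg_{s(r)}$. The tensor $T$ is trace free because the area form is fixed. The Riccati, Codazzi and Gauss equations give
\begin{gather*}
\Ric(\partial_r,\partial_r)=-\frac{2f''}f-|T|^2,\qquad\Ric(\partial_r,\cdot)|_{T\mathbb S^2}=\operatorname{div}T,\\
\Ric|_{T\mathbb S^2}=\frac{K_s}{f^2}I-\partial_rS-\frac{2f'}fS .
\end{gather*}
For $r\ge\exp(\exp t_0)$, \eqref{eq:slow} yields
\[
|T|+|\operatorname{div}T|\le\frac{C\epsilon}{\Theta^3\,r\log r},\qquad|S|+|\partial_rS|\le\frac{C\epsilon}{\Theta^2},
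\]
where $\Theta=\Theta(s(r))$ and $C$ depends only on $f$. For small $\epsilon$, the radial entry of $\Ric$ is thus at least $c(r\log r)^{-2}$, and the tangential block is at least $c/\Theta$. The square of the mixed term is at most $C\epsilon^2\Theta^{-6}(r\log r)^{-2}$. Hence $\Ric>0$.

\subsection{Volume and width}

A ball $B_R(x)$ lies in $\{|r-r(x)|\le R\}$, so
\[
\vol B_R(x)\le8\pi(\sup f)^2R .
\]
Now fix $\ell>0$. Since $|S|\to0$, for large $r$ we have $\diam\gamma_r>\ell$ and $\gamma_{r'}\ge\frac14\gamma_r$ whenever $|r'-r|\le2\ell$. Let $\alpha:[0,\ell]\to\mathbb S^2$ be a unit speed minimal geodesic of $\gamma_r$, and consider the square
\[
[0,\ell]^2\ni(t,t')\longmapsto(r+t,\alpha(t')).
\]
The sides $t=0$ and $t=\ell$ are at distance at least $\ell$. A curve of length less than $\ell/2$ joining the other two sides would stay in $\{|r'-r|\le2\ell\}$. Its projection to $\mathbb S^2$ would have $\gamma_r$-length less than $\ell$, which is impossible. By Lemma \ref{lem:cube}, $\UW_1\ge\ell/2$. As $\ell$ is arbitrary, Theorem \ref{thm:three} follows. \qed

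\appendix

\section{Proofs of Lemmas \ref{lem:rank} and \ref{lem:ends}}\label{app}

\subsection{Proof of Lemma \ref{lem:rank}}

Put $A_j=\fint_{B_{2^{-j}}(x)}G_w$. We claim that, for $\delta$ small,
\begin{equation}\label{eq:ratio}
\tfrac12A_j\le A_{j+1}\le2A_j\qquad\text{for all }j\ge0 .
\end{equation}
Otherwise take counterexamples with $\delta\to0$, and let $j$ be the first index at which \eqref{eq:ratio} fails. Then $A_j$ is positive definite, and $j\to\infty$ by the hypothesis on $G_w$. Multiply distances by $2^j$ and put $\tilde w=2^jA_j^{-1/2}(w-w(x))$. In the new metric,
\[
\fint_{B_1(x)}G_{\tilde w}=I,\qquad\fint_{B_{2^i}(x)}G_{\tilde w}\le2^iI\quad(0\le i\le j).
\]
The spaces converge to some $X\in\mathcal F$, whose measure is a multiple of its Riemannian volume. By Theorem \ref{thm:facts}(1), $\tilde w$ converges to a harmonic map on $X$ whose gradient grows at most like the square root of the distance. The lift of this map to the Euclidean universal cover is affine, so its Gram matrix is the constant $I$. Thus $\fint_{B_{1/2}(x)}G_{\tilde w}\to I$, contrary to the choice of $j$. This proves \eqref{eq:ratio}.

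If $d(\xi\cdot w)(x)=0$ for a unit vector $\xi$, smoothness gives $\xi^TA_j\xi=O(4^{-j})$. But \eqref{eq:ratio} gives $\xi^TA_j\xi\ge2^{-j-1}$. So $dw(x)$ is onto. \qed

\subsection{Proof of Lemma \ref{lem:ends}}

Let $y$ be the projection of $x$ to $Y$. If $\R^{n-2}\times Y'$ is isometric to $\R^{n-1}$, then $Y'$ is a line. So by compactness, for $\delta$ small and every $s\ge1$, there is a pointed $(s/100)$-Gromov--Hausdorff approximation from $B_{10s}(y)$ to $(-10s,10s)$.

The sign of this approximation divides the annulus $\{s\le\dist(y,\cdot)\le4s\}$ into two nonempty classes at distance at least $s$. For $p,q$ in the annulus, the quantity
\[
\dist(p,q)-|\dist(y,p)-\dist(y,q)|
\]
is at most $s/10$ if they lie in the same class, and at least $s$ otherwise. Hence the partitions for $s$ and $2s$ agree on the overlap of the two annuli, which meets both classes. Together they divide $Y\setminus B_1(y)$ into two disjoint closed unbounded sets. Therefore $Y$ contains a line. By Theorem \ref{thm:facts}(2) and (4), $X\in\mathcal F$. \qed

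\end{document}
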